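\documentclass[12pt]{article}
\usepackage[margin=2.25cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{\bf Remark}
\newcommand{\E}{\mathbb E}

\title{A short proof for judicious $r$-partitions\\ of $r$-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A conjecture of Bollob\'as and Thomason asserts that the vertices of an
$r$-uniform hypergraph with $m$ edges can be split into $r$ classes, each
meeting at least $rm/(2r-1)$ edges. Lin and Zeng recently obtained the bound
$(11-\sqrt{13})m/18$. We give a short elementary proof of their theorem, using
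only greedy choices and Hall's theorem. It yields the slightly larger bound
$5m/12$ for all $r\ge2$.
\end{abstract}

\section{Introduction}

In a classical partitioning problem such as Max-Cut, a partition is judged by
one total, for instance the number of edges between its classes. A judicious
partitioning problem makes a demand on every class at once; see Bollob\'as and
Scott \cite{BS2002} for a survey. The demand considered here is that every class
should meet many edges. Given a hypergraph $H$ and a set $A\subseteq V(H)$, we
write $d_H(A)$ for the total weight of the edges that meet $A$, with unit
weights if $H$ is unweighted. The central question is the following.

\begin{conjecture}[Bollob\'as and Thomason; see \cite{BRT1993,BS2000}]
If $H$ is an $r$-uniform hypergraph with $m$ edges, then $V(H)$ can be
partitioned into $V_1,\ldots,V_r$ so that
\[
 \min_{1\le i\le r}d_H(V_i)\ge\frac{r}{2r-1}\,m.
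\]
\end{conjecture}

A maximum cut settles the case $r=2$. The case $r=3$ was proved by Haslegrave
\cite{Has2012}, after a bound of $(5m-1)/9$ due to Bollob\'as and Scott
\cite{BS2000}. Lin and Zeng \cite{LZa} proved the case $r=4$ for simple
hypergraphs with sufficiently many edges.

For arbitrary $r$, Bollob\'as, Reed and Thomason \cite{BRT1993} obtained
$(1-1/e)m/3$, and Haslegrave \cite{Has2014} raised this to $rm/(3r-4)$ for
$r\ge4$. Lin and Zeng \cite[Theorem~1.2]{LZb} then reached
$(11-\sqrt{13})m/18$, also for weighted hypergraphs. When few vertices have large
degree, they round a fractional partition by means of the multilinear extension.
Otherwise they analyze a cyclic greedy allocation through second-moment
inequalities, which are verified by exact calculations on five parameter
rectangles.

We prove their theorem, with a slightly better constant, by a single
combinatorial argument.

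\begin{theorem}\label{thm:main}
Let $r\ge2$, and let $H$ be a finite $r$-uniform hypergraph whose edges have
nonnegative weights summing to $1$. Then $V(H)$ can be partitioned into
$V_1,\ldots,V_r$ so that
\[
 \min_{1\le i\le r}d_H(V_i)\ge\frac5{12}.
\]
\end{theorem}

Giving all edges the same weight, we obtain the unweighted form.

\begin{corollary}
Let $r\ge2$. The vertices of a finite $r$-uniform hypergraph with $m$ edges can
be partitioned into $r$ classes, each of which meets at least $5m/12$ edges.
\end{corollary}

\begin{remark}
Since $\sqrt{13}>7/2$, we have $5/12>(11-\sqrt{13})/18$, so
Theorem~\ref{thm:main} contains the theorem of Lin and Zeng. The constant $5/12$
exceeds $r/(3r-4)$ for all $r\ge7$.
\end{remark}

The main loss in a greedy allocation comes from the last vertex of each class,
which may overshoot the target and be badly needed elsewhere. We therefore let a
vertex complete a class only when it could not complete any class that is left
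unfinished. Hall's theorem keeps this process going until there are fewer unused
vertices than unfinished classes, and a count shows that this never happens.
Section~\ref{sec:seeds} chooses the initial sets, Section~\ref{sec:extend}
extends them, and Section~\ref{sec:proof} contains the count.

Several ingredients come from earlier work. As in \cite{LZb}, we start from the
$r$ vertices of largest degree and count the incidences of the edges missed by
an unfinished class. Giving a vertex to the class that gains most from it is the
greedy rule of Lehmann, Lehmann and Nisan \cite{LLN2006}. Boehmer \cite{Boe2026}
applied such a rule to the unfinished classes, also starting from the largest
items, to get a $2/5$-approximation for max-min allocation with identical
submodular valuations. Lemma~\ref{lem:extend}(a) is the usual inequality for
this rule. The matching in Lemma~\ref{lem:extend} is an envy-free matching in
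the sense of Aigner-Horev and Segal-Halevi \cite{AS2022}, a device that goes
back to Kuhn \cite{Kuhn1967}.

The only result used without proof is Hall's theorem \cite{Hall1935}: a set $T$
on one side of a finite bipartite graph is covered by a matching if
$|N(T')|\ge|T'|$ for all $T'\subseteq T$, where $N(T')$ is the set of neighbors
of $T'$.

\section{Initial sets with at most two vertices}\label{sec:seeds}

Fix $H$ as in Theorem~\ref{thm:main}, and write $V=V(H)$, $d=d_H$ and
$[r]=\{1,\ldots,r\}$. We abbreviate $\{v\}$ to $v$ and $A\cup\{v\}$ to $A+v$.
Let $e$ be a random edge, chosen with probability equal to its weight, so that
$d(A)=\Pr[e\cap A\ne\varnothing]$. Call $A$ \emph{good} if $d(A)\ge5/12$, and
\emph{poor} otherwise. For $A,B\subseteq V$, put
\[
 D(A\mid B)=\E\bigl(|e\cap A|\,\mathbf 1_{\{e\cap B=\varnothing\}}\bigr),
 \qquad D(A)=D(A\mid\varnothing)=\sum_{v\in A}d(v).
\]
The quantity $D(A\mid B)$ is additive over disjoint sets $A$ and does not
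increase when $B$ grows. We use these two facts throughout. Moreover,
\begin{equation}\label{eq:basic}
 D(v\mid B)=d(B+v)-d(B),\qquad D(V\mid B)=r\bigl(1-d(B)\bigr),
\end{equation}
where the second identity holds because every edge has $r$ vertices.

Since $H$ has an edge, $|V|\ge r$. Let $b_1,\ldots,b_r$ be $r$ vertices of
largest degree, and put $\sigma=\min_i d(b_i)$. Every other vertex has degree at
most $\sigma$.

\begin{lemma}\label{lem:seeds}
There are disjoint sets $S_1,\ldots,S_r\subseteq V$ with $b_i\in S_i$ such that,
for all $i,j\in[r]$,
\begin{itemize}
\item[\rm(i)] $|S_j|=1$ or $D(S_j)\le\frac7{12}$;
\item[\rm(ii)] $D(S_j)-d(S_j)\le\frac34\bigl(d(S_j)-\sigma\bigr)$;
\item[\rm(iii)] if $v\notin S_1\cup\cdots\cup S_r$ and $S_i+v$ is poor, then
$D(S_j+v\mid S_i)\le d(S_j)+\frac16$.
\end{itemize}
\end{lemma}

\begin{proof}
Start with $S_i=\{b_i\}$ for all $i$. Call a pair $(j,u)$ \emph{eligible} if the
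vertex $u$ lies in none of the current sets and
\[
 d(S_j)<\tfrac13,\qquad d(u)\le\tfrac14,\qquad D(u\mid S_j)>\tfrac16.
\]
As long as there is an eligible pair, choose one with $D(u\mid S_j)$ largest and
add $u$ to $S_j$. At such a step $\sigma\ge d(u)>1/6$, so afterwards
$d(S_j)>\sigma+1/6>1/3$. Hence each set is enlarged at most once.

Consider the final sets. If $S_j=\{b_j,u\}$ was enlarged, then
\begin{equation}\label{eq:pair}
 D(S_j)<\tfrac13+\tfrac14=\tfrac7{12},\qquad
 D(S_j)-d(S_j)=d(u)-D(u\mid b_j)<\tfrac14-\tfrac16=\tfrac1{12}.
\end{equation}
As $d(S_j)-\sigma>1/6$, this gives (i) and (ii). If $S_j=\{b_j\}$, then
$D(S_j)=d(S_j)\ge\sigma$, and both are immediate.

Now let $v$ be as in (iii), so that $D(v\mid S_i)<5/12-d(S_i)$. If
$d(S_i)\ge1/3$, then $D(v\mid S_i)<1/12$, while
$D(S_j\mid S_i)\le D(S_j)\le d(S_j)+1/12$ by \eqref{eq:pair}. Adding these
bounds gives (iii).

If $d(S_i)<1/3$, then $S_i=\{b_i\}$ throughout the process, and it suffices to
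show that
\[
 D(S_j\mid b_i)\le d(S_j)\qquad\text{and}\qquad D(v\mid b_i)\le\tfrac16.
\]
The first inequality is clear when $|S_j|=1$. When $S_j=\{b_j,u\}$, we have
$D(u\mid b_i)\le D(u\mid b_j)$, since otherwise $(i,u)$ would have been eligible
and preferred to $(j,u)$. Thus $D(S_j\mid b_i)\le d(b_j)+D(u\mid b_j)=d(S_j)$.
The second inequality holds when $d(v)\le1/4$, because $(i,v)$ is not eligible
at the end. When $d(v)>1/4$, we have $d(b_i)\ge d(v)>1/4$, and so
$D(v\mid b_i)<5/12-1/4=1/6$.
\end{proof}

\section{Extensions with few unused vertices}\label{sec:extend}

Fix sets $S_1,\ldots,S_r$ as in Lemma~\ref{lem:seeds}. An \emph{extension} is a
family of disjoint sets $W_1,\ldots,W_r\subseteq V$ with $S_i\subseteq W_i$ for
all $i$. Its unfinished classes and its unused vertices are recorded by
\[
 I=\{i\in[r]:W_i\text{ is poor}\},\qquad L=V\setminus(W_1\cup\cdots\cup W_r).
\]

\begin{lemma}\label{lem:extend}
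There is an extension with $I=\varnothing$ or $|L|<|I|$ such that, for every
$i\in I$,
\begin{itemize}
\item[\rm(a)] if $j\in I$, then $D(W_j\setminus S_j\mid W_i)\le d(W_j)-d(S_j)$;
\item[\rm(b)] if $j\in[r]\setminus I$, then $|W_j|=1$ or
$D(W_j\mid W_i)\le\frac7{12}$.
\end{itemize}
\end{lemma}

\begin{proof}
The family $S_1,\ldots,S_r$ itself satisfies (a) and (b), by
Lemma~\ref{lem:seeds}(i). Among all extensions satisfying (a) and (b), choose
one with $|L|$ smallest, and suppose that $|L|\ge|I|\ge1$. Form a bipartite
graph between $L$ and $I$ by joining $v$ to $i$ when $W_i+v$ is good.

Suppose first that some $v\in L$ has no neighbor. Choose $j\in I$ with
$D(v\mid W_j)$ largest, and add $v$ to $W_j$. The set $I$ does not change. For
this $j$ and any $i\in I$, the left side of (a) grows by at most
$D(v\mid W_i)$, while the right side grows by
$D(v\mid W_j)\ge D(v\mid W_i)$. In all the other inequalities in (a) and (b),
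the left side does not increase and the right side is unchanged. This
contradicts the minimality of $|L|$.

Thus every vertex of $L$ has a neighbor. Let $T$ be a minimal nonempty subset of
$L$ with $|N(T)|\le|T|$; one exists because $|N(L)|\le|I|\le|L|$. Every nonempty
proper subset $T'$ of $T$ satisfies $|N(T')|>|T'|$. Also $|N(T)|\ge|T|$: this is
clear if $|T|=1$, and otherwise follows by taking $|T'|=|T|-1$. By Hall's
theorem, there is a perfect matching between $T$ and $J=N(T)$. For each
$j\in J$, add its partner $v_j$ to $W_j$.

The unfinished classes are now indexed by $I\setminus J$, and none of them has
changed. So only (b), for $i\in I\setminus J$ and $j\in J$, needs to be checked.
Since $i\notin N(T)$, the set $W_i+v_j$ is poor, and hence so is $S_i+v_j$.
With $W_j$ still denoting the poor set before the addition,
Lemma~\ref{lem:seeds}(iii) and (a) give
\begin{align*}
 D(W_j+v_j\mid W_i)
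 &\le D(S_j+v_j\mid S_i)+D(W_j\setminus S_j\mid W_i)\\
 &\le d(S_j)+\tfrac16+d(W_j)-d(S_j)<\tfrac16+\tfrac5{12}=\tfrac7{12}.
\end{align*}
The new extension therefore satisfies (a) and (b), which again contradicts the
minimality of $|L|$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the extension given by Lemma~\ref{lem:extend}. If $I=\varnothing$, then
adding $L$ to $W_1$ gives the required partition. Suppose, then, that
$k=|I|\ge1$ and $|L|<k$.

Let $i\in I$. For each $j\notin I$ we have $D(W_j\mid W_i)\le1-d(W_i)$. Indeed,
this follows from \eqref{eq:basic} if $|W_j|=1$, and from (b) and $d(W_i)<5/12$
otherwise. Subtracting these $r-k$ terms from $D(V\mid W_i)=r(1-d(W_i))$ leaves
\begin{equation}\label{eq:count}
 1-d(W_i)\le\frac1kD(L\mid W_i)+\frac1k\sum_{j\in I}D(W_j\mid W_i).
\end{equation}
For $j\in I$, let $p_{ij}$ be the probability that $e$ meets $S_j$ and misses
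$W_i$. The random variable
$|e\cap S_j|-\mathbf 1_{\{e\cap S_j\ne\varnothing\}}$ is nonnegative and has
mean $D(S_j)-d(S_j)$, so $D(S_j\mid W_i)\le p_{ij}+D(S_j)-d(S_j)$. By
Lemma~\ref{lem:seeds}(ii) and (a), it follows that
\begin{equation}\label{eq:poor}
 D(W_j\mid W_i)\le p_{ij}+\tfrac34\bigl(d(S_j)-\sigma\bigr)+d(W_j)-d(S_j).
\end{equation}

Define the random variables
\[
 X=\frac{|\{j\in I:e\cap S_j\ne\varnothing\}|}{k},\qquad
 Y=\frac{|\{j\in I:e\cap W_j\ne\varnothing\}|}{k},\qquad
 Z=\frac{|e\cap L|}{k}.
\]
Then $0\le X\le Y\le1$. Since $L$ has fewer than $k$ vertices, each of degree at
most $\sigma$, we also have $0\le Z\le1$ and $\E Z\le\sigma$. The averages of
$d(S_j)$, $d(W_j)$, $p_{ij}$ and $D(L\mid W_i)/k$ over $i,j\in I$ are $\E X$,
$\E Y$, $\E[X(1-Y)]$ and $\E[Z(1-Y)]$, respectively. Substituting
\eqref{eq:poor} into \eqref{eq:count} and averaging over $i\in I$, we get
\[
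 1-\E Y\le\E\bigl[Z(1-Y)+X(1-Y)+\tfrac34(X-Z)+Y-X\bigr],
\]
that is,
\begin{equation}\label{eq:final}
 4-8\,\E Y\le\E\bigl[Z(1-4Y)+X(3-4Y)\bigr].
\end{equation}
Since $0\le Z\le1$ and $0\le X\le Y$,
\[
 Z(1-4Y)+X(3-4Y)\le
 \begin{cases}
  (1-4Y)+3Y & \text{if } Y\le\frac14,\\[2pt]
  Y(3-4Y)=1-Y-(1-2Y)^2 & \text{if } \frac14<Y\le\frac34,\\[2pt]
  0 & \text{if } Y>\frac34.
 \end{cases}
\]
Each of these bounds is at most $1-Y$. Hence \eqref{eq:final} gives
$4-8\,\E Y\le1-\E Y$, so $\E Y\ge3/7$. But $\E Y$ is the average of $d(W_j)$
over the poor sets $W_j$, so $\E Y<5/12<3/7$. This contradiction proves the
theorem.
\end{proof}

\end{document}
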